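\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\EFone}{\mathrm{EF1}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\CMMS}{\mathrm{CMMS}}

\begin{document}
\title{{\bfseries Short Proofs for Fair Division Under Cardinality Constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the allocation of indivisible goods that come in categories, when no agent may receive more than a prescribed number of goods from any category. Biswas and Barman proved that, for additive valuations, a feasible allocation that is \emph{envy-free up to one good} ($\EFone$) exists and can be found in polynomial time. We give a half-page proof. In each round the bundles are reassigned and priced by solving an assignment problem, and the agents then pick one good each, \emph{cheapest bundle first}. The proof follows the outline of earlier ones, but needs no envy graph, cycle elimination, or analysis of round robin.

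We also show that their other main theorem, a $1/3$-approximation of the \emph{maximin share} ($\MMS$), is an elementary consequence of the first. The deduction gives the better ratio $n/(2n-1)$ of Hummel and Hetland.
\end{abstract}

\section{Introduction}
Fair division of indivisible goods is often studied as if any set of goods could go to any agent. Applications frequently rule this out: a student, for example, can attend only one course in each time slot. \emph{Cardinality constraints}, introduced by Biswas and Barman~\cite{BB18}, model such restrictions. The goods are split into categories, and each category limits how many of its goods one agent may hold. Every good must still be allocated.

Since exact envy-freeness and proportionality can be unattainable, one asks for the following relaxations~\cite{Bud11}.
\begin{enumerate}[label=(\roman*)]
\item Under $\EFone$, any envy toward a bundle must disappear when a suitable good is deleted from that bundle.
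\item Under $\alpha$-$\MMS$, every agent must get an $\alpha$ fraction of what she could secure by dividing the goods into feasible bundles, one per agent, and choosing last.
\end{enumerate}

Biswas and Barman showed that $\EFone$ and $1/3$-$\MMS$ can each be achieved efficiently under cardinality constraints. Their $\EFone$ proof combines two properties of round robin, the cycle-elimination lemma of Lipton et al.~\cite{LMMS04}, and a topological sort of the envy graph. Their $\MMS$ proof is a separate reduction to the algorithm of Ghodsi et al.~\cite{GHSSY18} for submodular valuations.\\

\noindent
{\bf Our Contributions:} We prove both results at full strength. The only outside result we use is duality for the assignment problem.
\begin{enumerate}
\item For $\EFone$ (Theorem~\ref{thm:ef1}), we read the picking order off the dual prices of a matching between agents and bundles. An agent can envy only bundles that cost more than hers, so she picks before their holders. The analysis is then one observation: her envy toward a bundle can grow only when it is not positive, and then by at most one good.
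\item For $\MMS$ (Theorem~\ref{thm:mms}), we apply Theorem~\ref{thm:ef1} once, after removing the large goods. Neither submodular functions nor bag filling are needed.
\end{enumerate}

The gain for Theorem~\ref{thm:ef1} is the smaller of the two. The earlier proofs are already short, and we keep their outline of reassigning the bundles and then picking in an order that respects envy. Our proof is simpler than the best of them if assignment duality is taken as known. If the proof of that textbook fact is counted as part of ours, we do not claim to improve on the variant in~\cite{EGL25}.

\subsection{Related Work}\label{sec:related}
The outline just described is due to Biswas and Barman~\cite{BB18}. The closest later arguments treat categories of exactly $n$ goods, one for each of the $n$ agents, so that a single round of picks exhausts a category. Yoneda and Yoneda~\cite{YY26} present the algorithm of~\cite{BB18} in this form and remark that it is the hardest case. Echenique, Goel, and Lee~\cite{EGL25} obtain the order from Gale's top trading cycles~\cite{SS74}, and prove separately that trading and picking preserve $\EFone$. Like these works, we recompute the order after every round. Unlike them, we handle arbitrary categories directly and do not search for cycles.

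Morita et al.~\cite{MSYY22} already carry out the reassignment step of~\cite{LMMS04} by solving an assignment problem, in the unconstrained setting. Reading the dual variables as prices is classical~\cite{SS71}. We have not seen the prices used as the picking order under cardinality constraints.

The ratio $n/(2n-1)$ for $\MMS$ is due to Hummel and Hetland~\cite{HH22}, who use valid reductions and bag filling with exchanges. Our deduction combines three known ideas. Amanatidis et al.~\cite{AMNS17} obtain $1/2$-$\MMS$ without constraints by removing large goods and dividing the rest with bounded envy. Bouveret and Lema\^itre~\cite{BL16} replace goods by ranks, which is done category by category in~\cite{HH22}. Cookson, Ebadian, and Shah~\cite{CES25} apply the $\EFone$ theorem to such ranks to obtain proportionality up to one good.

\section{Notation and Preliminaries}\label{sec:prelims}
An instance has agents $[n]=\{1,\dots,n\}$ and goods $[m]$. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. The goods are partitioned into nonempty categories $C_1,\dots,C_\ell$ with integer limits $k_1,\dots,k_\ell$.

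A bundle $S$ is \emph{feasible} if $|S\cap C_h|\le k_h$ for every $h$. Let $\mathcal F$ be the set of partitions $(A_1,\dots,A_n)$ of $[m]$ into feasible, possibly empty, bundles. We assume $\mathcal F\neq\emptyset$, which means that $|C_h|\le nk_h$ for every $h$. In particular, $k_h\ge1$. An allocation $(A_1,\dots,A_n)\in\mathcal F$ is
\begin{itemize}
\item $\EFone$ if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$;
\item $\alpha$-$\MMS$ if $v_i(A_i)\ge\alpha\cdot\CMMS_i$ for all $i$, where
$\CMMS_i:=\max_{(P_1,\dots,P_n)\in\mathcal F}\ \min_{j}\, v_i(P_j)$.
\end{itemize}

We use the following guarantee of the Hungarian method~\cite{Kuh55}; see~\cite[Chapter~17]{Sch03}.

\begin{fact}[Assignment duality]\label{fact:dual}
Let $E\subseteq[n]\times[n]$ be a bipartite graph that has a perfect matching, with edge weights $w_{ij}$. In polynomial time one can find a perfect matching $\{(i,\pi(i)) : i\in[n]\}\subseteq E$ and prices $p_1,\dots,p_n$ such that
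\[
w_{i,\pi(i)}-p_{\pi(i)}\ \ge\ w_{ij}-p_j\qquad\text{for all }(i,j)\in E.
\]
\end{fact}

\section{Main Results}
We prove the following two statements.

\begin{theorem}[Biswas and Barman~\cite{BB18}]\label{thm:ef1}
For additive valuations and cardinality constraints with $\mathcal F\neq\emptyset$, an $\EFone$ allocation in $\mathcal F$ exists and can be computed in polynomial time.
\end{theorem}

The proof occupies Section~\ref{sec:ef1}.

\begin{theorem}[Hummel and Hetland~\cite{HH22}]\label{thm:mms}
Under the same hypotheses, an $\frac{n}{2n-1}$-$\MMS$ allocation in $\mathcal F$ exists and can be computed in polynomial time.
\end{theorem}

Since $\frac{n}{2n-1}>\frac12$, this contains the $1/3$-$\MMS$ theorem of~\cite{BB18}. Section~\ref{sec:mms} deduces it from Theorem~\ref{thm:ef1}.

\section{$\mathbf{EF1}$ Under Cardinality Constraints: Proof of Theorem~\ref{thm:ef1}}\label{sec:ef1}
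Algorithm~\ref{alg:main} builds the allocation in rounds. Throughout, $A_i$ denotes the bundle that agent $i$ currently holds.

\begin{algorithm}[ht]
{\bf Input:} An instance with additive valuations and cardinality constraints.\\
{\bf Output:} A feasible $\EFone$ allocation.
\caption{Cheapest-Picks-First}\label{alg:main}
\begin{algorithmic}[1]
\STATE Give every agent an empty bundle.
\FOR{$h=1$ to $\ell$}
\WHILE{$C_h$ has an unallocated good}
\STATE\label{step:price} Reassign and price the bundles using Lemma~\ref{lem:price}.
\STATE\label{step:pick} In nondecreasing order of the prices of their bundles, the agents take one turn each. On her turn an agent adds to her bundle her favorite unallocated good of $C_h$, if any is left.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:price}
In polynomial time, the bundles $A_1,\dots,A_n$ can be reassigned, one per agent, and priced so that
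\begin{enumerate}[label=(\roman*),nosep]
\item no agent is worse off, and
\item every bundle that an agent strictly prefers to her new bundle has a strictly higher price.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:dual} with $w_{ij}=v_i(A_j)$ and $E=\{(i,j): v_i(A_j)\ge v_i(A_i)\}$, which contains every pair $(i,i)$. Give $A_{\pi(i)}$ to agent $i$, and let $A_j$ have price $p_j$. Property~(i) holds because $(i,\pi(i))\in E$. If $v_i(A_j)>v_i(A_{\pi(i)})$, then $(i,j)\in E$ as well, so $p_j-p_{\pi(i)}\ge v_i(A_j)-v_i(A_{\pi(i)})>0$.
\end{proof}

Category $C_h$ is used up in $\lceil |C_h|/n\rceil\le k_h$ rounds, and a bundle gains at most one good per round. Hence the output lies in $\mathcal F$. There are at most $m$ rounds in total, so the running time is polynomial. The next lemma completes the proof of Theorem~\ref{thm:ef1}.

\begin{lemma}\label{lem:ef1}
The output of Algorithm~\ref{alg:main} is $\EFone$.
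\end{lemma}
\begin{proof}
Fix an agent $i$, and follow one bundle $B$ as it grows and changes hands. We show that after every round her envy toward it satisfies
\begin{equation}\label{eq:envy}
e:=v_i(B)-v_i(A_i)\ \le\ \max_{g\in B}v_i(g),
\end{equation}
where $\max\emptyset=0$. At termination, this is the $\EFone$ condition.

Initially both sides are $0$, and the right side never decreases. Step~\ref{step:price} does not increase $e$, by~(i). If $e>0$ at the start of Step~\ref{step:pick}, then by~(ii) agent $i$ picks before the holder of $B$. Any good that enters $B$ was therefore available to her, and $e$ does not increase. If instead $e\le0$, then after the step $e$ is at most the value that $B$ has gained, which is $0$ or $v_i(g)$ for a single good $g\in B$. In either case~\eqref{eq:envy} is maintained.
\end{proof}

\noindent{\bf Remark.} The earlier methods also produce prices as in Lemma~\ref{lem:price}. For instance, let each agent point to the holder of a favorite bundle, and trade along a cycle of pointers, possibly a loop. Give the traded bundles price $n$, and repeat among the other agents with prices $n-1,n-2,\dots$. This avoids Fact~\ref{fact:dual} and recovers the order used in~\cite{EGL25}.

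\section{$\mathbf{MMS}$ Under Cardinality Constraints: Proof of Theorem~\ref{thm:mms}}\label{sec:mms}
It suffices to give the agents disjoint feasible bundles of the required values. Indeed, if a good of $C_h$ is left over, then $|C_h|\le nk_h$ implies that some agent holds fewer than $k_h$ goods of $C_h$, and she can take it.

We maintain a set $N$ of unserved agents and a set $G$ of unallocated goods, initially $[n]$ and $[m]$. Write $r=|N|$. For $i\in N$, let $T_i$ be the total value to $i$ of her best $\min\{rk_h,|G\cap C_h|\}$ goods in $G\cap C_h$, summed over all $h$. Her \emph{target} is
\[
t_i:=\frac{T_i}{2r-1}.
\]
While some $i\in N$ and $g\in G$ satisfy $v_i(g)\ge t_i$, give $i$ the feasible bundle $\{g\}$, delete $i$ from $N$ and $g$ from $G$, and recompute the targets.

\begin{lemma}\label{lem:target}
Throughout this loop, $t_i\ge\frac{n}{2n-1}\CMMS_i$ for every $i\in N$.
\end{lemma}
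\begin{proof}
Take a partition in $\mathcal F$ attaining $\CMMS_i$. Only $n-r$ goods have been deleted, so some $r$ of its bundles lie inside $G$. Their union has at most $rk_h$ goods from each $C_h$, whence $T_i\ge r\cdot\CMMS_i$. Finally, $\frac{r}{2r-1}\ge\frac{n}{2n-1}$ because $1\le r\le n$.
\end{proof}

Thus every agent served by the loop has received enough. It remains to meet the targets of the others.

\begin{lemma}\label{lem:tickets}
If the loop stops with $N\ne\emptyset$, then in polynomial time we can give the agents of $N$ disjoint feasible bundles from $G$ such that each $i\in N$ gets value at least $t_i$.
\end{lemma}
\begin{proof}
For each $h$, create \emph{tickets} $(h,s)$ for $1\le s\le\min\{rk_h,|G\cap C_h|\}$. Agent $i$ values $(h,s)$ as she values her $s$th best good in $G\cap C_h$. To her, the tickets are worth $T_i$ in total, and each is worth less than $t_i$ because the loop has stopped.

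Treat the at most $rk_h$ tickets $(h,\cdot)$ as a category with limit $k_h$, and use Theorem~\ref{thm:ef1} to divide all tickets among $N$. Let $u_i$ be the value to $i$ of her own tickets. By $\EFone$, she values each of the other $r-1$ bundles at most $u_i+t_i$. Therefore
\[
(2r-1)\,t_i=T_i\le r\,u_i+(r-1)\,t_i,
\]
which gives $u_i\ge t_i$.

Now, for each $h$ and for $s=1,2,\dots$ in turn, the holder of $(h,s)$ exchanges it for her favorite remaining good in $G\cap C_h$. Only $s-1$ of these goods are gone, so the good is worth at least as much to her as the ticket. Each $i\in N$ ends with value at least $t_i$ and with at most $k_h$ goods from each $C_h$.
\end{proof}

The loop runs at most $n$ times, and the targets are computed by sorting. Together with Lemmas~\ref{lem:target} and~\ref{lem:tickets}, this proves Theorem~\ref{thm:mms}.

\section{Conclusion and Future Work}
Both main theorems of~\cite{BB18} follow from one rule: price the bundles, and let the holder of the cheapest one pick first. This rule gives $\EFone$ directly, and it gives the maximin share guarantee after the large goods are removed.

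Like its predecessors, our proof moves whole bundles between agents, and so relies on all agents having the same limits. We do not know how to avoid this step. A proof without it might extend to the agent-specific limits studied by Dror, Feldman, and Segal-Halevi~\cite{DFS23}.

\begin{thebibliography}{GHS{\textsuperscript{+}}18}

\bibitem[AMNS17]{AMNS17}
G.~Amanatidis, E.~Markakis, A.~Nikzad, and A.~Saberi.
Approximation algorithms for computing maximin share allocations.
\emph{ACM Transactions on Algorithms}, 13(4), 2017.

\bibitem[BB18]{BB18}
A.~Biswas and S.~Barman.
Fair division under cardinality constraints.
In \emph{IJCAI}, pages 91--97, 2018. arXiv:1804.09521.

\bibitem[BL16]{BL16}
S.~Bouveret and M.~Lema\^itre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30(2):259--290, 2016.

\bibitem[Bud11]{Bud11}
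E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[CES24]{CES25}
B.~Cookson, S.~Ebadian, and N.~Shah.
Temporal fair division. arXiv:2410.23416, 2024.

\bibitem[DFS23]{DFS23}
A.~Dror, M.~Feldman, and E.~Segal-Halevi.
On fair division under heterogeneous matroid constraints.
\emph{Journal of Artificial Intelligence Research}, 76, 2023. arXiv:2010.07280.

\bibitem[EGL25]{EGL25}
F.~Echenique, S.~Goel, and S.~Lee.
Swap bounded envy. arXiv:2508.09290, 2025.

\bibitem[GHS{\textsuperscript{+}}18]{GHSSY18}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Improvements and generalizations.
In \emph{EC}, pages 539--556, 2018.

\bibitem[HH21]{HH22}
H.~Hummel and M.~L. Hetland.
Maximin shares under cardinality constraints. arXiv:2106.07300, 2021.

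\bibitem[Kuh55]{Kuh55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Research Logistics Quarterly}, 2:83--97, 1955.

\bibitem[LMMS04]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, pages 125--131, 2004.

\bibitem[MSYY22]{MSYY22}
K.~Morita, S.~Shiroshita, Y.~Yamaguchi, and Y.~Yokoi.
Fast primal-dual update against local weight update in linear assignment problem and its application.
arXiv:2208.11325, 2022.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem[SS71]{SS71}
L.~S. Shapley and M.~Shubik.
The assignment game I: The core.
\emph{International Journal of Game Theory}, 1:111--130, 1971.

\bibitem[SS74]{SS74}
L.~S. Shapley and H.~Scarf.
On cores and indivisibility.
\emph{Journal of Mathematical Economics}, 1(1):23--37, 1974.

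\bibitem[YY26]{YY26}
H.~Yoneda and M.~Yoneda.
Fair division with soft conflicts. arXiv:2602.20929, 2026.

\end{thebibliography}
\end{document}
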